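\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\conv}{\operatorname{conv}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\calO}{\mathcal O}\newcommand{\calH}{\mathcal H}
\newcommand{\calX}{\mathcal X}\newcommand{\calN}{\mathcal N}
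\newcommand{\calM}{\mathcal M}\newcommand{\fq}{\mathfrak q}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Maximal domains in positive curvature]{Maximal domains and rigidity for projectively flat Finsler metrics of constant positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projectively flat Finsler metric of constant flag curvature is determined by its values and those of its projective factor on one tangent fibre. Li, Liu and Zhang found the maximal domain of the underlying scalar equation in nonpositive curvature. In positive curvature they obtained local existence and a conditional continuation criterion. We solve the positive-curvature problem in every dimension. All admissible initial data have a single-valued maximal solution, whose domain is convex and is given by a formula in the derivatives of the data. Conversely, every convex open set is the maximal domain of a reversible, strongly convex metric. The domain is all of $\R^n$ exactly when the solution comes from a complex quadric. It follows that one geodesic segment of length $\pi$ forces a locally projectively flat metric of curvature one to be locally one of Bryant's quadric metrics, without any completeness assumption. We also determine which quadrics give strongly convex metrics, and so classify the projectively flat Finsler metrics of curvature one on $\R^n$.
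\end{abstract}

\maketitle

\section{Introduction}

The smooth version of Hilbert's fourth problem concerns Finsler metrics whose geodesics run along straight lines. Such metrics are called projectively flat. Let $n\ge2$, put $V=\R^n\setminus\{0\}$, and let $F(x,y)$ be a Finsler metric on an open set $\Omega\subset\R^n$. By Berwald~\cite{Berwald}, $F$ is projectively flat with projective factor $P$ and constant flag curvature $\mathbf K$ exactly when
\begin{equation}\label{eq:system}
 F_{x^k}=(PF)_{y^k},\qquad P_{x^k}=PP_{y^k}-\mathbf KFF_{y^k}
\end{equation}
on $\Omega\times V$. This system is governed by the scalar equation
\begin{equation}\label{eq:scalar}
 Q_{x^k}=Q\,Q_{y^k},\qquad k=1,\dots,n.
\end{equation}
One takes $Q=P$ for $\mathbf K=0$ and $Q=P\pm F$ for $\mathbf K=-1$. For $\mathbf K=1$, the system is equivalent to \eqref{eq:scalar} for the complex function $Q=P+iF$. Throughout, a \emph{solution on $\Omega$} is a complex-valued $C^1$ function on $\Omega\times V$ which is positively one-homogeneous in $y$ and satisfies \eqref{eq:scalar}. We call it \emph{positive} if $\im Q>0$.

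Funk~\cite{Funk36} described the planar metrics with $\mathbf K=1$ locally by a holomorphic function. Bryant~\cite{Bryant97,Bryant02} recast this description in terms of complex hypersurfaces of $\C\mathbb P^n$, and showed that the metrics defined on the whole sphere come from quadrics without real points. Shen~\cite{Shen} and Li~\cite{Li} expressed the local solutions through the initial data $\alpha=Q(0,\cdot)$. Li and Zhao~\cite{LZ} proved that a metric with $\mathbf K=1$ on $\R^n$ extends to the sphere, provided that it extends as a Finsler metric to the closed hemisphere.

Our starting point is the paper of Li, Liu and Zhang~\cite{LLZ}. For real $\alpha$, which covers $\mathbf K\le0$, they show that \eqref{eq:scalar} has a largest connected domain, namely the convex set $\{x:\dd\alpha_u(x)<1\text{ for all }u\ne0\}$ \cite[Theorem~C]{LLZ}. For $\mathbf K=1$ they show that a solution exists near the origin exactly when the data are real analytic \cite[Theorem~A]{LLZ}. They can continue this solution along a path only under a priori bounds on a fixed holomorphic branch \cite[Theorem~5.1]{LLZ}. They point out that this yields no maximal domain, and that monodromy is not excluded.

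Here we answer three questions for $\mathbf K=1$: whether there is a maximal domain and how to compute it, when it is the whole space, and which sets occur.

Call $\alpha:V\to\C$ \emph{admissible} if it is real analytic and positively one-homogeneous, and $\im\alpha>0$. Write $L_x=x^j\partial_{y^j}$, and let $\stir mk$ be the unsigned Stirling numbers of the first kind. Put
\begin{equation}\label{eq:cm}
 c_m(x,y)=\frac1{m!}\sum_{k=0}^m\stir mk\frac{L_x^k(\alpha^{k+1})(y)}{k+1},
 \qquad
 \Lambda_\alpha(x)=\limsup_{m\to\infty}\,\max_{|y|=1}|c_m(x,y)|^{1/m},
\end{equation}
and
\begin{equation}\label{eq:H}
 \calH_\alpha=\bigl\{x\in\R^n:(1-e^{-N})\Lambda_\alpha(x/N)<1
 \text{ for some integer }N\ge1\bigr\}.
\end{equation}
Only derivatives of $\alpha$ on the real unit sphere enter this definition.

\begin{maintheorem}\label{thmA}
Let $\alpha$ be admissible. Then $\calH_\alpha$ is a convex open neighbourhood of the origin, and it carries a positive real analytic solution $Q$ with $Q(0,\cdot)=\alpha$. If a connected open set $\Omega\ni0$ carries a solution with the same data, then $\Omega\subset\calH_\alpha$ and that solution is the restriction of $Q$.

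In particular, every positive solution on a connected open set extends uniquely to a positive solution on its convex hull.
\end{maintheorem}

The last assertion is a nonlinear counterpart of Bochner's tube theorem~\cite{Bochner}. The real characteristics used in \cite{LLZ} do not transport a complex solution. We use instead a Cauchy formula which expresses $1/Q$ over a segment through the two fibres over its endpoints. Integrals of this type, and their relation to \eqref{eq:scalar}, appear in the work of Dolbeault and Henkin on the complex boundary problem~\cite{DH}. The point here is that the integral remains real analytic when the segment leaves $\Omega$, so that no a priori estimate is needed.

To state the second result, let $\fq$ be a complex quadratic form on $\R^{n+1}$ with no nontrivial real zero. The equation $\fq(Q,y+xQ)=0$ has exactly one root $Q_\fq(x,y)$ in the upper half-plane, and this root is a positive solution on $\R^n$. A Finsler metric of the form $F_\fq=\im Q_\fq$ on an open set will be called a \emph{quadric metric}. This is Bryant's construction.

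\begin{maintheorem}\label{thmB}
\leavevmode
\begin{enumerate}
\item[(i)] For admissible $\alpha$, one has $\calH_\alpha=\R^n$ if and only if
\[
 \fq_\alpha(t,y)=\bigl(t-\alpha(y)\bigr)\bigl(t+\alpha(-y)\bigr)
\]
is a quadratic form in $(t,y)$. Consequently, a projectively flat Finsler metric with $\mathbf K=1$ on a connected open set contained in no half-space is a quadric metric.
\item[(ii)] Let $(M,F)$ be a connected, locally projectively flat Finsler manifold of dimension $n\ge2$ with $\mathbf K=1$. If $M$ contains a compact geodesic segment of length $\pi$, then $F$ is a quadric metric in every connected projective chart.
\end{enumerate}
\end{maintheorem}

Thus Bryant's algebraic conclusion requires neither completeness nor any condition at infinity. A single closed geodesic, for instance, is enough. In Theorem~\ref{thm:quadrics} we decide for which $\fq$ the function $F_\fq$ is strongly convex; the rotationally symmetric case is due to Yu and Zhu~\cite[Lemma~4.1]{YZ}. Together with Theorem~\ref{thmB}, this classifies the projectively flat Finsler metrics with $\mathbf K=1$ on $\R^n$, without the closed-hemisphere hypothesis of \cite{LZ}.

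Finally, convexity is the only restriction on the maximal domain.

\begin{maintheorem}\label{thmC}
Every convex open set $\Omega\subset\R^n$ containing $0$, bounded or not, carries a reversible projectively flat Finsler metric $F$ with $\mathbf K=1$ whose initial data satisfy $\calH_\alpha=\Omega$. The ratio of $F$ to the round metric can be made uniformly as close to $1$ as desired.
\end{maintheorem}

This shows that Theorem~\ref{thmB} is sharp: a half-space carries a metric which is not a quadric metric and has geodesic segments of every length less than $\pi$. It also contrasts with nonpositive curvature, where one complete line in the domain already forces rigidity \cite[Corollary~4.8]{LLZ}.

Section~\ref{sec:prelim} collects the local facts. Section~\ref{sec:max} proves the two-fibre formula and Theorem~\ref{thmA}. Section~\ref{sec:rigid} proves Theorem~\ref{thmB}, and Section~\ref{sec:real} proves Theorem~\ref{thmC}. Section~\ref{sec:convex} treats strong convexity. It contains the criterion for quadrics, and shows that strong convexity always passes to the convex hull for $n=2$, but not for $n\ge3$.

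\section{Preliminaries}\label{sec:prelim}

We sum over repeated indices and write $[a,b]$ for the segment from $a$ to $b$. A smooth, positive, positively one-homogeneous function $F(x,y)$ is a Finsler metric if and only if
\begin{equation}\label{eq:angular}
 \Hess_yF(u,u)>0\qquad\text{whenever }u\notin\R y;
\end{equation}
see \cite[Lemma~2.5]{LLZ}. Hence the projectively flat Finsler metrics with $\mathbf K=1$ are the functions $F=\im Q$, where $Q$ is a positive solution and \eqref{eq:angular} holds.

We use the following local theory.

\begin{theorem}[{\cite[Theorems~3.1 and~3.3]{LLZ}}]\label{thm:local}
Every positive solution is real analytic. For every admissible $\alpha$ there is a positive solution on a ball about $0$ with $Q(0,\cdot)=\alpha$.
\end{theorem}

The existence statement is formulated in \cite{LLZ} for strongly convex $\im\alpha$, but convexity plays no role in it. Indeed, $\alpha$ extends holomorphically and homogeneously to a cone $|\im\xi|<\delta|\re\xi|$. For a large constant $C$ and all small $x$, the map $q\mapsto\alpha(y+xq)$ is a contraction of the disc $|q|\le C|y|$, and its fixed point is the required solution.

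Part (i) of the next lemma is the transport argument in the proof of \cite[Theorem~6.2]{LLZ}. Part (ii) gives Shen's Taylor series~\cite{Shen}.

\begin{lemma}\label{lem:ray}
Let $J$ be an interval and $v\in\R^n$. Let $q\in C^1(J\times V)$ be positively one-homogeneous in $y$ and satisfy $q_s=qL_vq$.
\begin{enumerate}
\item[(i)] If $\im q(s,\cdot)>0$ for one $s\in J$, then this holds for all $s\in J$.
\item[(ii)] If $q$ is smooth, then $\partial_s^kq=L_v^k(q^{k+1})/(k+1)$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $q=p+if$, so that $f_s=pL_vf+fL_vp$. On compact subintervals $|p|\le C|y|$. Therefore every trajectory of $\dot y=-p(s,y)v$ exists on $J$ and stays in $V$. Along it $\dot f=fL_vp$, so $f$ keeps its sign.

(ii) Iterate the identity $\partial_s(q^m/m)=L_v\bigl(q^{m+1}/(m+1)\bigr)$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $Q$ be a solution on a connected open set $\Omega$, with $\im Q>0$ on one fibre. Then $Q$ is positive and real analytic, and it is determined by its values on that fibre. The function $T=1/Q$ satisfies
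\begin{equation}\label{eq:T}
 T_{y^k}=T\,T_{x^k},\qquad y^kT_{x^k}=-1.
\end{equation}
In particular,
\begin{equation}\label{eq:shift}
 T(x+ty,y)=T(x,y)-t\qquad\text{if }[x,x+ty]\subset\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ray}(i) to $Q(x+sv,y)$ along the edges of a polygonal path. This gives positivity, and Theorem~\ref{thm:local} gives analyticity. Lemma~\ref{lem:ray}(ii) determines the Taylor series in $x$ over the given fibre, and hence $Q$. Finally, \eqref{eq:T} follows from \eqref{eq:scalar} and Euler's identity.
\end{proof}

Our examples are obtained from complex hypersurfaces, as in \cite{Bryant02}.

\begin{lemma}\label{lem:root}
Let $\Psi$ be holomorphic on an open subset of $\C^{n+1}$. Let $\widehat Q(X,Y)$ be a simple zero of $q\mapsto\Psi(Y+qX)$ which depends continuously on $(X,Y)$ in an open subset of $\R^{n+1}\times\R^{n+1}$. For $U\in\R^{n+1}$ put
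\[
 Z=Y+\widehat QX,\qquad \widetilde U=U-\frac{\dd\Psi_Z(U)}{\dd\Psi_Z(X)}X.
\]
Then $\widehat Q$ is real analytic, $\widehat Q_{X^k}=\widehat Q\widehat Q_{Y^k}$, and
\begin{equation}\label{eq:rootHess}
 \Hess_Y\widehat Q(U,U)=-\frac{\Hess\Psi_Z(\widetilde U,\widetilde U)}{\dd\Psi_Z(X)}.
\end{equation}
\end{lemma}

\begin{proof}
Analyticity follows from the implicit function theorem. Differentiating $\Psi(Z)=0$ gives $\widehat Q_{Y^k}=-\Psi_{Z^k}/\dd\Psi_Z(X)$ and $\widehat Q_{X^k}=-\widehat Q\,\Psi_{Z^k}/\dd\Psi_Z(X)$. The first two $Y$-derivatives of $Z$ in the direction $U$ are therefore $\widetilde U$ and $\Hess_Y\widehat Q(U,U)X$. A second differentiation of $\Psi(Z)=0$ gives \eqref{eq:rootHess}.
\end{proof}

\section{The two-fibre formula and the maximal domain}\label{sec:max}

The proof of Theorem~\ref{thmA} has three parts. We first recover a solution over a segment from its two end fibres. We then use this formula to join solutions on two disjoint balls, and deduce that analytic continuation produces a single-valued solution on a convex set. Finally we identify this set with \eqref{eq:H}.

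\subsection{A Cauchy formula}
Let $\beta$ be admissible, let $\sigma\in\R\setminus\{0\}$, and let $v,y$ be linearly independent. Define
\begin{equation}\label{eq:I}
 I(\beta;\sigma,v,y)=\frac1{2\pi i}\int_{-\pi/2}^{\pi/2}
 \frac{1+\sigma\,\dd\beta_\eta(v)}{\beta(\eta)\bigl(\sin\theta+\sigma\beta(\eta)\bigr)}\,\dd\theta,
 \qquad \eta=y\cos\theta+v\sin\theta.
\end{equation}
Both factors in the denominator have nonzero imaginary part on the closed interval of integration. Hence $I$ is real analytic in $(\sigma,v,y)$, jointly with any parameters on which $\beta$ depends real analytically.

\begin{lemma}\label{lem:cauchy}
Let $Q$ be a positive solution on a neighbourhood of $[a,b]$, and let $v=b-a\ne0$. For $0<s<1$ and $y\notin\R v$,
\begin{equation}\label{eq:cauchy}
 \frac1{Q(a+sv,y)}=I\bigl(Q(a,\cdot);-s,v,y\bigr)-I\bigl(Q(b,\cdot);1-s,v,y\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On the strip $\R\times[0,1]$ put
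\[
 q(\lambda,t)=Q(a+tv,y+\lambda v),\qquad \zeta=\lambda+(t-s)q.
\]
Since $q_t=qq_\lambda$,
\[
 \dd q=q_\lambda(\dd\lambda+q\,\dd t),\qquad
 \dd\zeta=\bigl(1+(t-s)q_\lambda\bigr)(\dd\lambda+q\,\dd t).
\]
Thus $\dd q\wedge\dd\zeta=0$, and $\omega=\dd\zeta/(q\zeta)$ is closed where $\zeta\ne0$. As $\im q>0$, the only zero of $\zeta$ is $(\lambda,t)=(0,s)$, and there $\zeta$ is an orientation-preserving local diffeomorphism. By Stokes' theorem, the integral of $\omega$ over the boundary of $[-R,R]\times[0,1]$ equals $2\pi i/q(0,s)$.

On the sides $\lambda=\pm R$, the functions $q/R$ and $\zeta/R$ converge in $C^1([0,1])$, as $R\to\infty$, to
\[
 Q(a+tv,\pm v)\qquad\text{and}\qquad \pm1+(t-s)Q(a+tv,\pm v).
\]
Neither limit vanishes, so these sides contribute $O(1/R)$. On the sides $t=0$ and $t=1$, the substitution $\lambda=\tan\theta$ and homogeneity give the two integrals in \eqref{eq:cauchy}.
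\end{proof}

\subsection{Extension to the convex hull}
The right side of \eqref{eq:cauchy} makes sense even when no solution is known between $a$ and $b$. This is the basis of the next proposition.

\begin{proposition}\label{prop:gap}
Let $Q_A$ and $Q_B$ be positive solutions on disjoint open balls $A,B\subset\R^n$. Suppose that a convex open set $W$ meets both balls and carries a positive solution $Q_0$, with $Q_0=Q_A$ on $A\cap W$ and $Q_0=Q_B$ on $B\cap W$. Then $Q_A$ and $Q_B$ are restrictions of one positive solution on $D=\conv(A\cup B)$.
\end{proposition}

\begin{proof}
Let $T_A,T_B,T_0$ be the reciprocals of the three solutions. Put
\[
 G=A\times B\times(0,1),\qquad G_0=(A\cap W)\times(B\cap W)\times(0,1).
\]
For $(a,b,s)\in G$ write $v=b-a$ and $x=a+sv$. Since $A$ and $B$ are open and convex, $x$ ranges over all of $D$. Likewise, the values of $x$ on $G_0$ include $A\cap W$ and $B\cap W$.

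\emph{Step 1: an analytic function on $G\times V$.}
On the open set $\calN=\{y\notin\R v\}\subset G\times V$ define
\[
 \tau=I\bigl(Q_A(a,\cdot);-s,v,y\bigr)-I\bigl(Q_B(b,\cdot);1-s,v,y\bigr).
\]
This function is real analytic, and it equals $T_0(x,y)$ over $G_0$ by Lemma~\ref{lem:cauchy}.

The remaining points lie in the open set $\calN'\subset G\times V$ on which
\[
 y=c(v+w),\qquad c\in\R\setminus\{0\},\quad w\perp v,\quad |w|<\operatorname{dist}(a,\partial A).
\]
Here $c$ and $w$ are analytic functions of $(a,b,y)$. On $\calN'$ define the analytic function
\[
 \tau'=T_A(a-sw,y)-s/c.
\]
We have $x=(a-sw)+(s/c)y$. By \eqref{eq:shift}, $\tau'=T_0(x,y)$ on the open subset where $(a,b,s)\in G_0$ and $a-sw\in W$. Every component of $\calN\cap\calN'$ meets this subset: shrink $w$, and then move $(a,b)$ into $(A\cap W)\times(B\cap W)$, carrying $w$ along as a small nonzero vector orthogonal to $v$. By the identity theorem, $\tau=\tau'$ on $\calN\cap\calN'$. Hence $\tau$ extends analytically to $G\times V$, and it equals $T_0(x,y)$ on $G_0\times V$.

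\emph{Step 2: the function depends only on $(x,y)$.}
Use $(x,z,s)$, where $z=sb$, as analytic coordinates on $G$. They identify $G$ with the convex set
\[
 \{(x,z,s):0<s<1,\ z\in sB,\ x-z\in(1-s)A\}.
\]
In these coordinates the derivatives of $\tau$ in $z$ and $s$ vanish on $G_0\times V$, and hence on the connected set $G\times V$. The slices with fixed $x$ are convex. Therefore $\tau=T(x,y)$ for a real analytic function $T$ on $D\times V$. By the identity theorem, $T$ extends $T_A$ and $T_B$, is positively homogeneous of degree $-1$, and satisfies \eqref{eq:T}, hence also \eqref{eq:shift}.

\emph{Step 3: $T$ has no zero.}
Suppose $T(x,y_0)=0$. Along any smooth path $y(t)$ in $V$, equation \eqref{eq:T} gives the linear equation
\[
 \frac{\dd}{\dd t}T(x,y(t))=\bigl(\dot y^kT_{x^k}\bigr)\,T(x,y(t)).
\]
Since $V$ is connected, $T(x,\cdot)\equiv0$. But if $x=a+sv$ as above, then $T(x,v)=T_A(a,v)-s$ is not real, a contradiction.

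Thus $Q=1/T$ is a solution on $D$. It is positive by Lemma~\ref{lem:basic}.
\end{proof}

Let $\mathcal E$ be the space of germs, at points of $\R^n$, of positive solutions, with the sheaf topology. Germs are taken in $x$ only, so each germ is defined for all $y\in V$. The projection $\pr:\mathcal E\to\R^n$ is a local homeomorphism, and $\mathcal E$ is Hausdorff by Lemma~\ref{lem:basic}. An admissible $\alpha$ determines a germ over $0$. Let $\calX_\alpha$ be the connected component of this germ.

\begin{proposition}\label{prop:schlicht}
The projection $\pr$ maps $\calX_\alpha$ homeomorphically onto a convex open set.
\end{proposition}

\begin{proof}
Let $\calM=\{(g,h)\in\calX_\alpha\times\calX_\alpha:\pr g\ne\pr h\}$. This set is the complement of a closed submanifold of codimension $n\ge2$ in a connected manifold, so it is connected. Let $\calM_0\subset\calM$ consist of the pairs for which $g$ and $h$ are germs of one positive solution on a convex open set. Clearly $\calM_0$ is open and nonempty.

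Let $(g,h)\in\calM$ lie in the closure of $\calM_0$. Represent $g$ and $h$ by solutions $Q_A$ and $Q_B$ on disjoint balls. Some germ of $Q_A$ and some germ of $Q_B$ form a pair in $\calM_0$. They are then germs of a positive solution $Q_0$ on a convex open set $W$. Since $A\cap W$ and $B\cap W$ are connected, the hypotheses of Proposition~\ref{prop:gap} hold, and so $(g,h)\in\calM_0$. Hence $\calM_0=\calM$.

It follows that the open set $\pr(\calX_\alpha)$ is convex. Suppose that $\pr h=\pr h'$, and choose $g\in\calX_\alpha$ over a different point. The pairs $(g,h)$ and $(g,h')$ come from two solutions on convex sets. These solutions agree near $\pr g$, and hence on the intersection of the two sets. Thus $h=h'$.
\end{proof}

In particular, the analytic continuation of a positive solution has no monodromy.

\subsection{The maximal domain in terms of the initial data}

The description \eqref{eq:H} uses the classical device of reaching the Mittag-Leffler star of a power series by a conformal change of variable.

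\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $D_\alpha=\pr(\calX_\alpha)$. By Proposition~\ref{prop:schlicht}, this set is open and convex, and the germs in $\calX_\alpha$ form a positive solution $Q$ on it. A solution with data $\alpha$ on a connected open set $\Omega\ni0$ is positive by Lemma~\ref{lem:basic}. Its germs form a connected subset of $\mathcal E$, and so lie in $\calX_\alpha$. Hence $\Omega\subset D_\alpha$, and the solution is the restriction of $Q$. After a translation this applies to any positive solution on a connected open set, which gives the assertion on convex hulls.

It remains to prove $D_\alpha=\calH_\alpha$. The Stirling numbers satisfy
\[
 \frac{(-\log(1-t))^k}{k!}=\sum_{m\ge k}\stir mk\frac{t^m}{m!}.
\]
Together with Lemma~\ref{lem:ray}(ii), this gives, for small $t$,
\begin{equation}\label{eq:series}
 Q(sx,y)=\sum_{m\ge0}c_m(x/N,y)\,t^m,\qquad s=-\frac1N\log(1-t).
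\end{equation}
Put $r_N=1-e^{-N}$.

Let $x\in D_\alpha$. By analyticity and compactness, the functions $s\mapsto Q(sx,y)$ with $|y|=1$ extend holomorphically, with a common bound, to one complex neighbourhood of $[0,1]$. For $|t|\le r_N$ we have
\[
 -\frac{\log2}N\le\re s\le1,\qquad |\im s|\le\frac\pi{2N}.
\]
So, for large $N$, a disc of radius greater than $r_N$ is mapped into that neighbourhood. Cauchy's estimates give $r_N\Lambda_\alpha(x/N)<1$, and $x\in\calH_\alpha$.

Conversely, suppose $r_N\Lambda_\alpha(x/N)<1$, and abbreviate $c_m(y)=c_m(x/N,y)$. These functions are positively one-homogeneous. Hence there are $r_N<R'<R<1$ and $C$ such that $|c_m(y)|\le CR^{-m}|y|$ on $V$. Fix $y_0\in V$. Since $Q$ is analytic at $(0,y_0)$, all $c_m$ extend holomorphically to one complex ball about $y_0$, where $|c_m|\le C_1^{m+1}$. At the real points of this ball $|c_m|\le C_2R^{-m}$, and we may assume $C_2R^{-m}\le C_1^{m+1}$. Apply the two-constants theorem on half-discs in the complex lines $y'+\C y''$, with $y',y''$ real. For each $\varepsilon>0$ it gives a complex neighbourhood of $y_0$, independent of $m$, on which
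\[
 |c_m|\le(C_2R^{-m})^{1-\varepsilon}\,C_1^{(m+1)\varepsilon}.
\]
For small $\varepsilon$, the series \eqref{eq:series} therefore converges uniformly on this neighbourhood for $|t|\le R'$. Consequently
\[
 q(s,y)=\sum_{m\ge0}c_m(y)(1-e^{-Ns})^m
\]
is real analytic on $J\times V$ for an open interval $J\supset[0,1]$.

By \eqref{eq:series} and the identity theorem, $q_s=qL_xq$. By Lemma~\ref{lem:ray}(i), each $q(s,\cdot)$ is admissible, so it determines a germ $g(s)\in\mathcal E$ over $sx$. If $Q'$ represents $g(s_0)$, then $Q'(sx,y)$ and $q(s,y)$ have the same Taylor series at $s_0$, by Lemma~\ref{lem:ray}(ii). Hence $Q'$ represents $g(s)$ for all $s$ near $s_0$. Thus $g$ is a continuous path starting in $\calX_\alpha$, and $x=\pr g(1)\in D_\alpha$.
\end{proof}

\section{Entire solutions and long geodesics}\label{sec:rigid}

We first record the basic properties of the quadric solutions. Let $\fq$ be a complex quadratic form on $\R^{n+1}$ with no nontrivial real zero. For linearly independent real $X,Y$, the polynomial $q\mapsto\fq(Y+qX)$ has two nonreal roots. The number of roots in the upper half-plane is constant, since the set of such pairs is connected. Replacing $Y$ by $-Y$ shows that this number is one. Denote that root by $\widehat Q_\fq(X,Y)$. By Lemma~\ref{lem:root},
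\[
 Q_\fq(x,y)=\widehat Q_\fq\bigl((1,x),(0,y)\bigr)
\]
is a positive solution on $\R^n$. The function $\widehat Q=\widehat Q_\fq$ satisfies
\begin{equation}\label{eq:scaling}
 \widehat Q(aX,bX+cY)=\frac{c\,\widehat Q(X,Y)-b}{a}\qquad(a,c>0,\ b\in\R).
\end{equation}
Taking $a=c$, we see that $\im\widehat Q_\fq$ descends to the slit tangent bundle of the sphere $\mathbb S^n$ of rays in $\R^{n+1}$. It extends $F_\fq$ from the hemisphere $\{X^0>0\}\cong\R^n$. In particular, projective changes of coordinates preserve the class of quadric metrics.

\subsection{Solutions on the whole space}
As in \cite{Bryant97}, we attach a holomorphic curve to a planar solution and show that it is a conic. Our curve is not compact, so the main point is to control its two ends.

\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
Put $\alpha(0)=0$. Since $\im\alpha>0$ on $V$, the function $\fq_\alpha$ has no nontrivial real zero. If it is a quadratic form, then $Q_{\fq_\alpha}$ is a solution on $\R^n$ with data $\alpha$, and $\calH_\alpha=\R^n$.

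Conversely, let $Q$ be a positive solution on $\R^n$ with data $\alpha$, and put $T=1/Q$. Suppose first that $n=2$. On the cylinder $\Sigma=(\R/2\pi\mathbb Z)\times\R$ of oriented lines, with coordinates $(\theta,p)$, set
\[
 u=(\cos\theta,\sin\theta),\quad u'=(-\sin\theta,\cos\theta),\quad
 \tau=T(pu',u),\quad z=pu'+\tau u\in\C^2.
\]
By \eqref{eq:T}, $\tau_\theta=p+\tau\tau_p$, and hence
\[
 \dd z=(u'+\tau_pu)(\dd p+\tau\,\dd\theta).
\]
Since $\im\tau<0$, there is a complex structure on $\Sigma$ for which $\dd p+\tau\,\dd\theta$ has type $(1,0)$. The map $z$ is then holomorphic. By uniformization, $\Sigma$ is biholomorphic to $\{r<|\zeta|<R\}$ for some $0\le r<R\le\infty$.

Consider the holomorphic functions
\[
 w_\pm=z^1\pm iz^2=e^{\pm i\theta}(\tau\pm ip).
\]
For $p>0$ we have $\im(\tau-ip)<-p$ and $|\tau+ip|<|\tau-ip|$. Thus $|w_-|>p$ and $|w_+|<|w_-|$, and $w_-$ has winding number $-1$ on each circle $p=\text{const}>0$. The function $1/w_-$ has no zeros there and tends uniformly to $0$ at the end $p=+\infty$. If this end corresponded to a boundary circle, Schwarz reflection would force $1/w_-\equiv0$. So the end is a puncture. By the winding number, $w_-$ has a simple pole there, and then $w_+$ has at most a simple pole. The end $p=-\infty$ is treated in the same way, with $w_+$ and $w_-$ interchanged.

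Therefore $\Sigma\cong\C\setminus\{0\}$, and $z^1,z^2$ are linear combinations of $\zeta^{-1},1,\zeta$. The six monomials of degree at most two in $z^1,z^2$ lie in the five-dimensional span of $\zeta^{-2},\dots,\zeta^2$. Hence $\fq(1,z)\equiv0$ for some nonzero quadratic form $\fq$ on $\C^3$. At $p=0$ we have $z=u/\alpha(u)$. It follows that, for $y\ne0$, the polynomial $t\mapsto\fq(t,y)$ vanishes at the distinct points $\alpha(y)$ and $-\alpha(-y)$. So $\fq=\fq(1,0)\,\fq_\alpha$ on $\R^3$. As $\fq\ne0$, the function $\fq_\alpha$ is a quadratic form.

For general $n$, the restriction of $Q$ to any two-dimensional linear subspace is a positive solution there. Thus $\alpha(y)-\alpha(-y)$ is linear on every such subspace, and hence linear. The continuous function $\alpha(y)\alpha(-y)$ satisfies the parallelogram law, and hence is a quadratic form. So $\fq_\alpha$ is a quadratic form, and $Q=Q_{\fq_\alpha}$ by Lemma~\ref{lem:basic}.

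Finally, an open set contained in no half-space has convex hull $\R^n$. The last assertion therefore follows from Theorem~\ref{thmA}.
\end{proof}

\begin{remark}
If $F$ is reversible, then $P$ is odd in $y$, and $\fq_\alpha=|t-\alpha(y)|^2$ is real. A reversible projectively flat metric with $\mathbf K=1$ on a connected open set contained in no half-space is therefore Riemannian. This extends Funk's characterization of the elliptic plane~\cite{Funk63}; see also \cite{Bryant97}.
\end{remark}

\subsection{Geodesics of length \texorpdfstring{$\pi$}{pi}}
By \eqref{eq:shift}, the $F$-length of a segment $\{x+ty:t_0\le t\le t_1\}$ in an affine chart is
\begin{equation}\label{eq:length}
 \int_{t_0}^{t_1}\frac{|\im T(x,y)|}{|T(x,y)-t|^2}\,\dd t .
\end{equation}
This is less than $\pi$, and it tends to $\pi$ as the segment exhausts a complete line. The same bound is found in \cite{LZ}.

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
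A projective chart is one in which the geodesics are straight. Regard these charts as maps into $\mathbb S^n$. Their transition maps carry segments to segments, and so are locally induced by elements of $\mathrm{GL}(n+1,\R)$. We may therefore continue a chart along the given geodesic, which develops into a regularly parametrized arc of a great circle. For any subarc of spherical length at most $\pi$, the inverse charts combine to a local diffeomorphism from a neighbourhood of that subarc into $M$. Pull $F$ back by this map.

If the whole arc had spherical length less than $\pi$, it would be a compact segment in an affine chart. Its $F$-length would be less than $\pi$ by \eqref{eq:length}, contrary to the hypothesis. Hence there is a subarc which is a closed half great circle, with endpoints $\pm e$.

Use the hemisphere centred at the midpoint of this subarc as an affine chart. The pulled-back metric is defined on a connected open set which contains the line $\R e$. Because the metric is defined near $\pm e$, this set also contains all sufficiently distant points of two opposite open cones around the line. No half-space contains such a set. By part (i), $F$ is a quadric metric near some point of $M$.

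By Lemma~\ref{lem:basic}, a metric that is a quadric metric near one point of a connected projective chart is one on the whole chart. Since $M$ is connected, the assertion follows.
\end{proof}

\section{Realization of convex domains}\label{sec:real}

We perturb the round quadric by terms that are singular along supporting hyperplanes of $\Omega$. The second derivatives of these terms are bounded, which preserves strong convexity even when $\Omega$ is unbounded. They oscillate at the boundary, which prevents continuation.

\begin{proof}[Proof of Theorem~\ref{thmC}]
For $\Omega=\R^n$ take the round metric. Assume from now on that $\Omega\ne\R^n$.

\emph{Step 1: the hypersurface.}
Let $\Gamma=\{c(1,x):c>0,\ x\in\Omega\}$, and let $\mathcal T=\R^{n+1}+i\Gamma$. Choose a countable dense subset of $\partial\Omega$, and a supporting hyperplane at each of its points. List these hyperplanes without repetition as $H_j=\{x:\ell_j(1,x)=0\}$, $j=1,2,\dots$. Here $\ell_j$ is a real linear form of norm one which is positive on $\Gamma$. The list may be finite.

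On $\C\setminus(-\infty,0]$ define, with principal branches,
\[
 f(t)=\frac{t^2\cos(\log t)}{(1+\sqrt t\,)^4}.
\]
The functions $\cos(\log t)$ and $\sin(\log t)$ are bounded there, and $|1+\sqrt t\,|^2\ge1+|t|$. Differentiation gives
\[
 |f^{(k)}(t)|\le C|t|^{2-k}(1+|t|)^{-2},\qquad k=0,1,2.
\]
For $Z\in\mathcal T$, both $Z^0$ and $\ell_j(Z)$ lie in the upper half-plane. Hence
\[
 \Phi_j(Z)=(Z^0)^2f\bigl(\ell_j(Z)/Z^0\bigr)
\]
is holomorphic on $\mathcal T$. The first partial derivatives of $w^2f(u/w)$, at $t=u/w$, are $wf'$ and $w(2f-tf')$. The second ones are $f''$, $f'-tf''$ and $2f-2tf'+t^2f''$. Consequently
\begin{equation}\label{eq:Phi}
 |\Phi_j|\le C|Z|^2,\qquad |\dd\Phi_j|\le C|Z|,\qquad |\Hess\Phi_j|\le C
\end{equation}
on $\mathcal T$, with $C$ independent of $j$. For small $\varepsilon>0$ put
\[
 \Psi(Z)=\sum_{k=0}^n(Z^k)^2+\varepsilon\sum_j2^{-j}\Phi_j(Z).
\]
This function is holomorphic and positively two-homogeneous on $\mathcal T$, and $\Psi(-\overline Z)=\overline{\Psi(Z)}$.

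\emph{Step 2: the metric.}
Let $X\in\Gamma$ and $Y$ be orthonormal. By \eqref{eq:Phi},
\[
 \Psi(Y+qX)=1+q^2+O(\varepsilon)\qquad\text{for }|q-i|\le\tfrac12 .
\]
Here and below the error terms are uniform in $X,Y$. By Rouch\'e's theorem this disc contains exactly one zero $\widehat Q(X,Y)$. It is simple, and it equals $i+O(\varepsilon)$. Extend $\widehat Q$ by \eqref{eq:scaling} to all linearly independent pairs with $X\in\Gamma$. By homogeneity it remains a continuous simple zero. Lemma~\ref{lem:root} shows that $Q(x,y)=\widehat Q((1,x),(0,y))$ is a positive solution on $\Omega$.

For $\varepsilon=0$, the function $F=\im Q$ is the round metric. By \eqref{eq:scaling}, the ratio of $F$ to the round metric is in general $1+O(\varepsilon)$. The symmetry of $\Psi$ gives $Q(x,-y)=-\overline{Q(x,y)}$, so $F$ is reversible.

Now let $X,Y,U$ be orthonormal, with $X\in\Gamma$. In the notation of Lemma~\ref{lem:root}, estimate \eqref{eq:Phi} gives
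\[
 \dd\Psi_Z(X)=2i+O(\varepsilon),\qquad \widetilde U=U+O(\varepsilon),\qquad
 \Hess\Psi_Z(\widetilde U,\widetilde U)=2+O(\varepsilon).
\]
Hence $\Hess_Y\widehat Q(U,U)=i+O(\varepsilon)$. By \eqref{eq:scaling}, this Hessian annihilates $X$ and $Y$, and it changes by a positive factor when $(X,Y)$ is replaced by $(aX,bX+cY)$. So \eqref{eq:angular} holds on all of $\Omega$ for small $\varepsilon$. Thus $F$ is a projectively flat Finsler metric with $\mathbf K=1$.

\emph{Step 3: maximality.}
Theorem~\ref{thmA} gives $\Omega\subset\calH_\alpha$. Suppose that the inclusion is strict. Then $\calH_\alpha$ contains one of the chosen boundary points, say $p\in H_j$. Choose $y\ne0$ so that the line $p+\R y$ lies in $H_j$ and in no other $H_k$. This is possible because each $k\ne j$ excludes only a proper subspace of the directions of $H_j$. Put
\[
 X(t)=(1,(1-t)p),\quad Y=(0,y),\quad w(t)=Q((1-t)p,y),\quad Z(t)=Y+w(t)X(t).
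\]
These functions are analytic at $t=0$, and $\im w(0)>0$. For small $t>0$ we have $Z(t)\in\mathcal T$ and $\Psi(Z(t))=0$. Moreover
\[
 \Phi_k(Z(t))=w(t)^2f(t_k(t)),\qquad t_k(t)=\ell_k(X(t))+\frac{\ell_k(Y)}{w(t)}.
\]

Let $k\ne j$. If $\ell_k(Y)\ne0$, then $t_k(0)$ is not real. If $\ell_k(Y)=0$, then $t_k(0)>0$ by the choice of $y$. In both cases $\Phi_k(Z(t))$ is analytic at $t=0$. By \eqref{eq:Phi}, its second derivative is bounded uniformly in $k$ and in small $t>0$. Differentiate $\Psi(Z(t))=0$ twice and apply dominated convergence to the sum over $k\ne j$. It follows that the second derivative of $\Phi_j(Z(t))$ has a limit as $t\downarrow0$.

On the other hand, $t_j(t)=\kappa t$ with $\kappa=\ell_j(1,0)>0$. Therefore
\[
 \frac{\dd^2}{\dd t^2}\Phi_j(Z(t))
 =\kappa^2w(0)^2\bigl(\cos(\log\kappa t)-3\sin(\log\kappa t)\bigr)+o(1),
\]
which has no limit. This contradiction proves $\calH_\alpha=\Omega$.
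\end{proof}

\begin{remark}
Take $\Omega$ to be a half-space. The resulting metric is not a quadric metric, since $\calH_\alpha\ne\R^n$. As $\Omega$ contains complete lines, \eqref{eq:length} gives geodesic segments of every length less than $\pi$. So both parts of Theorem~\ref{thmB} are sharp.
\end{remark}

\section{Strong convexity}\label{sec:convex}

Let $\calO\subset\calH_\alpha$ be the open set of points at which $F=\im Q$ satisfies \eqref{eq:angular}. If $\im\alpha$ is a Minkowski norm, then $0\in\calO$. By Theorem~\ref{thmA}, the component of $0$ in $\calO$ is the largest connected open set containing $0$ that carries a projectively flat Finsler metric with $\mathbf K=1$ and the given data. We study $\calO$ first for the quadric solutions.

\subsection{Quadric metrics}
Two real quadratic forms in at least three variables with no common nontrivial zero have a positive definite linear combination. This is the theorem of Finsler and Calabi~\cite{Calabi}. After multiplying $\fq$ by a constant, we may therefore write its bilinear form as
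\[
 \fq(X,Y)=\langle X,Y\rangle+i\langle SX,Y\rangle,
\]
where $\langle\cdot,\cdot\rangle$ is an inner product on $\R^{n+1}$ and $S$ is self-adjoint. Write the eigenvalues of $S$ as $\tan p_0\le\dots\le\tan p_n$, with $|p_k|<\pi/2$, and put
\[
 \Theta_+=p_n-\tfrac12(p_0+p_1),\qquad \Theta_-=\tfrac12(p_{n-1}+p_n)-p_0 .
\]
Both numbers lie in $[0,\pi)$. Let $E_+$ be the sum of the eigenspaces belonging to $p_0$ and $p_1$. Let $E_-$ be the sum of those belonging to $p_{n-1}$ and $p_n$.

\begin{theorem}\label{thm:quadrics}
The projectively flat Finsler metrics with $\mathbf K=1$ on $\R^n$ are exactly the functions $F_\fq$ such that, for each of the two signs, either
\[
 \Theta_\pm<\frac\pi2,\qquad\text{or}\qquad
 \Theta_\pm=\frac\pi2\ \text{ and }\ E_\pm\subset\{X^0=0\}.
\]
Each of them extends to a positive real analytic function on the slit tangent bundle of $\mathbb S^n$. The extension is a Finsler metric if and only if $\Theta_+<\pi/2$ and $\Theta_-<\pi/2$.
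\end{theorem}

\begin{proof}
By Theorem~\ref{thmB}(i) and the beginning of Section~\ref{sec:rigid}, it only remains to test strong convexity. Let $X,Y,U$ be linearly independent real vectors. Let $G_2$ and $G_3$ be the Gram determinants of $(X,Y)$ and $(X,Y,U)$ with respect to $\fq$. Apply Lemma~\ref{lem:root} with $\Psi=\fq$, and put $\delta=\fq(Z,X)$. Replacing $Y,U$ by $Z,\widetilde U$ does not change the Gram determinants, and $\fq(Z,Z)=\fq(Z,\widetilde U)=0$. Hence
\[
 G_2=-\delta^2,\qquad G_3=-\delta^2\fq(\widetilde U,\widetilde U),\qquad
 \Hess_Y\widehat Q_\fq(U,U)=\frac{G_3}{\delta^3}.
\]

Let $\tan\nu_0\le\tan\nu_1$ be the eigenvalues of the compression of $S$ to $\Pi=\operatorname{span}(X,Y)$. Let $\tan\mu_0\le\tan\mu_1\le\tan\mu_2$ be those of its compression to $\operatorname{span}(X,Y,U)$. All angles are taken in $(-\pi/2,\pi/2)$. Then $G_2$ has argument $\nu_0+\nu_1\in(-\pi,\pi)$, and $G_3$ has argument $\mu_0+\mu_1+\mu_2$. We have $\delta=i\sqrt{G_2}$ with the principal root: this holds for $S=0$, and it persists by continuity along the family $tS$, $0\le t\le1$. Therefore $\im\Hess_Y\widehat Q_\fq(U,U)=\re(G_3G_2^{-3/2})$ is a positive multiple of $\cos\Theta$, where
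\[
 \Theta=\mu_0+\mu_1+\mu_2-\tfrac32(\nu_0+\nu_1).
\]

By Cauchy interlacing, $\mu_0\le\nu_0\le\mu_1\le\nu_1\le\mu_2\le p_n$, and also $\nu_0\ge p_0$, $\nu_1\ge p_1$. Thus
\[
 \Theta\le\mu_2-\tfrac12(\nu_0+\nu_1)\le\Theta_+ .
\]
Equality requires $\nu_0=p_0$ and $\nu_1=p_1$. By the variational characterization of eigenvalues, $\Pi$ is then spanned by orthogonal eigenvectors belonging to $p_0$ and $p_1$. Conversely, for every such plane, equality is attained when $U$ is an eigenvector for $p_n$ orthogonal to $\Pi$. These planes span $E_+$. Replacing $S$ by $-S$ gives $\Theta\ge-\Theta_-$, with equality attained on a family of planes spanning $E_-$.

The criterion on $\mathbb S^n$ follows at once. The angle $\Theta$ depends only on the flag $\Pi\subset\operatorname{span}(X,Y,U)$. The flags that occur in \eqref{eq:angular} over $\R^n$ are those with $\Pi\not\subset\{X^0=0\}$, and they are dense. If $\Theta_+$ or $\Theta_-$ exceeds $\pi/2$, then $\cos\Theta<0$ for some of these flags. Otherwise $\cos\Theta\ge0$, and it vanishes exactly in the equality cases with $\Theta_\pm=\pi/2$. This gives the criterion on $\R^n$.
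\end{proof}

\subsection{Strong convexity on the convex hull}
For $n=2$, Theorem~\ref{thmA} extends the Finsler metric itself. In higher dimensions it cannot be strengthened in this way; a corresponding example with $\mathbf K=-1$ is given in \cite[Proposition~6.4]{LLZ}.

\begin{corollary}\label{cor:hull}
For $n=2$, every projectively flat Finsler metric with $\mathbf K=1$ on a connected open set $\Omega$ extends to such a metric on $\conv\Omega$. The maximal connected domains of these metrics are exactly the nonempty convex open sets. For every $n\ge3$ there is such a metric whose maximal connected domain is the complement of a line.
\end{corollary}

\begin{proof}
Let $n=2$, and extend $Q$ to $\conv\Omega$ by Theorem~\ref{thmA}. By \cite[Theorem~6.1]{LLZ}, the first equation in \eqref{eq:system} implies that $\Hess_yF(x+ty,y)$ is independent of $t$ along segments in the domain. Every line that meets $\conv\Omega$ also meets $\Omega$, since otherwise the connected set $\Omega$ would lie on one side of it. So \eqref{eq:angular} holds on $\conv\Omega$. The second assertion now follows from Theorem~\ref{thmC}.

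For $n\ge3$ take
\[
 \fq=\sum_{k=0}^n(X^k)^2+i\bigl((X^n)^2-(X^0)^2-(X^1)^2\bigr).
\]
Here $p_0=p_1=-\pi/4$, $p_2=\dots=p_{n-1}=0$ and $p_n=\pi/4$. Thus $\Theta_+=\pi/2$ and $\Theta_-=3\pi/8$. By the proof of Theorem~\ref{thm:quadrics}, strong convexity fails exactly when $\Pi$ is the $(X^0,X^1)$-plane. Hence $\calO$ is the complement of the $x^1$-axis, which is connected. By Lemma~\ref{lem:basic}, the metric on $\calO$ has no strongly convex continuation to a point of that axis.
\end{proof}

\end{document}
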